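\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\D{\mathrm{D}}
\def\d{\mathrm{d}}
\def\h{\mathrm{h}}
\def\Fset{\mathbb{F}}
\def\Kset{\mathbb{K}}
\def\Lset{\mathbb{L}}
\def\Nset{\mathbb{N}}
\def\Rset{\mathbb{R}}
\def\Sset{\mathbb{S}}
\def\Zset{\mathbb{Z}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of nonintegrability]%
{An elementary proof of nonintegrability for periodically forced planar
 Hamiltonian systems near homo- and heteroclinic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A time-periodic perturbation of a planar Hamiltonian system with finitely many
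Fourier modes can be written as an autonomous system in which the small parameter
is a state variable. Yagasaki proved that, when the Melnikov function of a homo- or
heteroclinic orbit is not constant, this system is not real-meromorphically
integrable near the orbit in the sense of Bogoyavlenskij. His proof rests on
differential Galois theory and the theorem of Morales--Ramis and Ayoul--Zung.
We give a short self-contained proof that uses neither.
Integrability yields a closed invariant one-form, and two coefficients of its
formal Laurent expansion show that the integrand of any nonconstant Fourier mode of
the Melnikov function is the derivative of a function vanishing at both ends of
the orbit.
\end{abstract}
\maketitle

% **********************************************************
\section{Introduction}
% **********************************************************

We are concerned with the forced planar system
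\begin{equation}
\dot{x}=J\D H(x)+\epsilon g(x,\omega t),\quad x\in\Rset^2,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\label{eqn:syse}
\end{equation}
in which $H:\Rset^2\to\Rset$ and $g:\Rset^2\times\Sset^1\to\Rset^2$ are analytic,
$\Sset^1=\Rset/2\pi\Zset$, $\omega>0$, and $\epsilon$ is small.
The Hamiltonian system obtained for $\epsilon=0$ is subject to two assumptions.
\begin{enumerate}
\item[\bf(A1)]
It has equilibria $x_+$ and $x_-$, possibly equal, and the eigenvalues of
$J\D^2H(x_\pm)$ are $\lambda_\pm$ and $-\lambda_\pm$ with $\lambda_\pm>0$.
\item[\bf(A2)]
It has a nonconstant solution $x^\h(t)$ with $x^\h(t)\to x_\pm$ as $t\to\pm\infty$.
\end{enumerate}
We put $\Gamma=\{x^\h(t)\mid t\in\Rset\}\cup\{x_+,x_-\}$. The Melnikov function
\[
M(\theta)=\int_{-\infty}^\infty\D H(x^\h(t))\cdot g(x^\h(t),\omega t+\theta)\,\d t
\]
measures the splitting of this connection to first order in $\epsilon$, and its
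simple zeros give transverse homo- or heteroclinic orbits \cite{GH83,M63}.
It also obstructs integrability in the following sense \cite{B98}.

\begin{dfn}[Bogoyavlenskij]
\label{dfn:1a}
A vector field $X$ in dimension $n$ is \emph{integrable} if, for some
$1\le q\le n$, there are vector fields $f_1=X,f_2,\ldots,f_q$ and functions
$F_1,\ldots,F_{n-q}$ with these properties:
\begin{enumerate}
\item[\rm(i)]
the $f_k$ commute pairwise and are linearly independent almost everywhere;
\item[\rm(ii)]
each $F_l$ is a first integral of every $f_k$, and the $\D F_l$ are linearly
independent almost everywhere.
\end{enumerate}
It is \emph{real-meromorphically integrable} near a set if the $f_k$ and $F_l$ are
defined on a neighborhood of that set and the $F_l$ and the components of the
$f_k$ are locally quotients of real-analytic functions.
\end{dfn}

Morales-Ruiz \cite{M02} related a complex Melnikov integral to differential Galois
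obstructions for Hamiltonian perturbations of certain homoclinic orbits.
Motonaga and Yagasaki \cite{MY23} showed that a nonconstant $M$ excludes
real-analytic integrability, with analytic dependence on $\epsilon$, when periodic
orbits accumulate on a homoclinic orbit. Gidea and Motonaga \cite{GM26} have
recently bounded the numbers of analytic first integrals and commuting vector
fields that survive a perturbation. The theorem we reprove is due to Yagasaki
\cite{Y24}. It allows meromorphic functions and heteroclinic orbits and needs no
periodic orbits. Its one further assumption is the following.
\begin{enumerate}
\item[\bf(A3)]
For some $N\in\Nset$ we have $g(x,\theta)=\sum_{j=-N}^N\hat{g}_j(x)e^{ij\theta}$.
\end{enumerate}
The $\hat{g}_j$ are analytic on $\Rset^2$ because $g$ is. With the real functions
$a_0=\hat{g}_0$, $a_j=\hat{g}_j+\hat{g}_{-j}$ and $b_j=i(\hat{g}_j-\hat{g}_{-j})$,
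we form the autonomous system
\begin{equation}
\begin{split}
&\dot{x}=J\D H(x)+\epsilon a_0(x)+\sum_{j=1}^N(a_j(x)u_j+b_j(x)v_j),\\
&\dot{\epsilon}=0,\quad\dot{u}_j=-j\omega v_j,\quad\dot{v}_j=j\omega u_j,
\quad j=1,\ldots,N.
\end{split}
\label{eqn:rsys}
\end{equation}
It reduces to \eqref{eqn:syse} when
$(u_j,v_j)=(\epsilon\cos j\omega t,\epsilon\sin j\omega t)$.

\begin{thm}[Yagasaki \cite{Y24}]
\label{thm:main}
Assume {\rm(A1)--(A3)}. If $M(\theta)$ is not constant, then \eqref{eqn:rsys} is
not real-meromorphically integrable near
$\hat{\Gamma}=\Gamma\times\{0\}\subset\Rset^{2N+3}$.
\end{thm}

The proof in \cite{Y24} continues the variational equation to a Riemann surface,
determines the asymptotics of its fundamental matrix at both saddles, and finds two
monodromy matrices that do not commute. In a later extension to higher dimensions,
Yagasaki \cite{Y25} shortened this computation by passing to a triangular
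$2\times2$ system. In both papers the step from integrability to monodromy is the
theorem of Ayoul and Zung \cite{AZ10}. That theorem is obtained by a cotangent lift
from the Morales--Ramis theorem \cite{MR01}, which in turn depends on
Picard--Vessiot theory and on a lemma of Ziglin \cite{Z82}.

The proof below dispenses with all of these results. It consists of two lemmas and
a comparison of two coefficients, and its only tools are linear algebra, formal
Laurent series, the implicit function theorem and the Morse lemma.

\begin{rmk}
Expanding in a small parameter and examining the two lowest orders is the method of
Poincar\'e \cite{P92}, developed by Kozlov \cite{K96} for non-Hamiltonian systems
and symmetry fields. The duality between commuting vector fields and closed
one-forms is classical; see \cite{C17,K95} for related uses of closed forms in
integrability problems. The complex coordinates of Section~2 and the reduction to
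one Fourier mode come from \cite{Y24}. What we add is Lemma~\ref{lem:form}, which
replaces the integrability data by a single one-form, and the way it is combined
with Lemma~\ref{lem:orbit}. The lowest-order term of one nonzero form is
automatically nonzero, so we never have to keep several lowest-order terms
independent, which is the purpose of Ziglin's lemma.
\end{rmk}

Section~2 fixes the notation for Laurent series, Section~3 contains the two lemmas,
and Section~4 proves Theorem~\ref{thm:main}. An example is discussed in Section~5.

% **********************************************************
\section{Formal Laurent Series}
% **********************************************************

Let $y_0=\epsilon$ and $y_{\pm j}=u_j\pm iv_j$ for $j=1,\ldots,N$. From now on
sums over $j$ run from $-N$ to $N$. We write $\partial_r=\partial/\partial x_r$,
$\D_x=(\partial_1,\partial_2)$ and $\curl s=\partial_1s_2-\partial_2s_1$, and the dot
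product is bilinear. As a derivation, the vector field of \eqref{eqn:rsys} is
\[
X=V\cdot\D_x+R,\qquad
V=J\D H(x)+\sum_jy_j\hat{g}_j(x),\qquad
R=\sum_jij\omega y_j\frac{\partial}{\partial y_j}.
\]
The unperturbed planar field is $X_0=J\D H\cdot\D_x$. We have
\begin{equation}
M(\theta)=\sum_j\hat{M}_je^{ij\theta},\qquad
\hat{M}_j=\int_{-\infty}^\infty(\D H\cdot\hat{g}_j)(x^\h(t))\,e^{ij\omega t}\,\d t.
\label{eqn:Mj}
\end{equation}

By a meromorphic function we mean one that is locally a quotient of complex-valued
real-analytic functions. The germs of such functions along the connected sets
$\Gamma\subset\Rset^2$ and $\hat{\Gamma}\subset\Rset^{2N+3}$ form fields, denoted by
$\Kset$ and $\Fset$, respectively.

Fix an index $\ell\neq0$ with $|\ell|\le N$, list the other indices as
$j_1,\ldots,j_{2N}$, and let
\[
\Lset=\Kset((y_\ell))((y_{j_1}))\cdots((y_{j_{2N}}))
\]
be the field of iterated formal Laurent series. Its elements are sums
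$F=\sum_\alpha F_\alpha y^\alpha$ with $\alpha\in\Zset^{2N+1}$ and $F_\alpha\in\Kset$.
We order the exponents lexicographically, comparing $\alpha_{j_{2N}}$ first and
$\alpha_\ell$ last. Then every nonzero series has a least exponent, the order is
compatible with addition, and the unit vectors satisfy
\begin{equation}
0<e_\ell<e_j\quad\text{for }j\neq\ell.
\label{eqn:order}
\end{equation}
The derivations $\partial_r$ and $R$ act term by term, with
\[
Ry^\alpha=i\nu_\alpha y^\alpha,\qquad\nu_\alpha=\omega\sum_jj\alpha_j\in\Rset.
\]
The \emph{mean} $\langle F\rangle$ is the sum of the terms of $F$ with
$\nu_\alpha=0$. Taking the mean commutes with $\D_x$, and
\begin{equation}
\langle RF\rangle=R\langle F\rangle=0,\qquad
\langle cF\rangle=c\langle F\rangle\quad\text{if }c=\langle c\rangle.
\label{eqn:mean}
\end{equation}

We regard $\Fset$ as a subfield of $\Lset$ in the following way. Near a point of
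$\hat{\Gamma}$, write $F\in\Fset$ as $P/Q$, expand $P$ and $Q$ in Taylor series in
$y$, and divide. The result does not depend on the choice of $P$ and $Q$, so the
local coefficients patch together to elements of $\Kset$. This embedding commutes
with $\D_x$ and $R$.

% **********************************************************
\section{Preliminaries}
% **********************************************************

Consider the following equations for $s=(s_1,s_2)\in\Lset^2$:
\begin{equation}
\curl s=0,\qquad Rs+\D_x(s\cdot V)=0.
\label{eqn:inv}
\end{equation}
They say that the form $s_1\d x_1+s_2\d x_2$ on the planes $y=\text{const}$ is
closed and invariant under $X$.

\begin{lem}
\label{lem:form}
If \eqref{eqn:rsys} is real-meromorphically integrable near $\hat{\Gamma}$, then
\eqref{eqn:inv} has a nonzero solution $s\in\Lset^2$ with
$\langle s\cdot V\rangle=0$.
\end{lem}

\begin{proof}
Let $f_k$ and $F_l$ be as in Definition~\ref{dfn:1a}. If $\D_xF_l\neq0$ for some $l$,
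take $s=\D_xF_l$. Then $XF_l=0$ reads $s\cdot V=-RF_l$, which gives both
\eqref{eqn:inv} and $\langle s\cdot V\rangle=0$.

Otherwise $\partial_1$ and $\partial_2$ annihilate every $F_l$; this includes the
case $q=n$. The vector fields that annihilate every $F_l$ form a $q$-dimensional
space over $\Fset$ with basis $f_1,\ldots,f_q$. Hence
\[
\partial_r=\sum_{k=1}^qs_r^kf_k,\qquad r=1,2,
\]
for some $s^k=(s^k_1,s^k_2)\in\Fset^2$. Since the $f_k$ commute and $X=f_1$,
\begin{gather*}
0=[\partial_1,\partial_2]=\sum_k(\curl s^k)f_k,\\
\sum_k(Xs_r^k)f_k=[X,\partial_r]=-(\partial_rV)\cdot\D_x
 =-\sum_k(s^k\cdot\partial_rV)f_k.
\end{gather*}
The first line gives $\curl s^k=0$, so that $Xs^k_r=Rs^k_r+V\cdot\partial_rs^k$.
The second then gives $Rs_r^k+\partial_r(s^k\cdot V)=0$. Thus every $s^k$ solves
\eqref{eqn:inv}.

As $\partial_1$ and $\partial_2$ are independent, two of the $s^k$, say $s'$ and
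$s''$, have nonzero determinant. Let $c'=\langle s'\cdot V\rangle$ and
$c''=\langle s''\cdot V\rangle$. These series are annihilated by $R$, and taking
the mean of \eqref{eqn:inv} shows that they are annihilated by $\D_x$.
Multiplication by $c'$ or $c''$ therefore preserves \eqref{eqn:inv}.
Take $s=s'$ if $c'=0$, and $s=c''s'-c's''$ otherwise. Then $s\neq0$, and
$\langle s\cdot V\rangle=0$ by \eqref{eqn:mean}.
\end{proof}

The second lemma involves only the unperturbed system.

\begin{lem}
\label{lem:orbit}
Let $\nu\neq0$ be real, and let $\psi$ be analytic near $\Gamma$ with
$\psi(x_\pm)=0$. Suppose that $K\in\Kset$ satisfies
\[
X_0K+i\nu K=\psi.
\]
\begin{enumerate}
\item[\rm(i)] If $\psi=0$, then $K=0$.
\item[\rm(ii)] In any case, $\int_{-\infty}^\infty\psi(x^\h(t))e^{i\nu t}\,\d t=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $K\neq0$ and that $H=0$ on $\Gamma$. Put $x^\h(\pm\infty)=x_\pm$.
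For each $t_0\in[-\infty,\infty]$ there are real-analytic coordinates $(z,w)$
centered at $x^\h(t_0)$ in which $x^\h(t)$ lies on $w=0$ for $t$ near $t_0$, and
\[
H=w\quad\text{if }t_0\in\Rset,\qquad H=zw\quad\text{if }t_0=\pm\infty.
\]
This is the implicit function theorem in the first case, and the analytic Morse
lemma in the second, where $\det\D^2H(x_\pm)=-\lambda_\pm^2<0$.
Write $K=w^mP/Q$ with $P,Q$ analytic and $P(z,0),Q(z,0)\not\equiv0$. The integer $m$,
the order of $K$ along the orbit, is locally constant in $t_0$ and hence constant.
Therefore
\[
\kappa(t)=(H^{-m}K)(x^\h(t))
\]
is a nonzero meromorphic function of $t\in\Rset$, and near $t=\pm\infty$ it is a
nonzero meromorphic function of $z$, of some order $p\in\Zset$ at $z=0$.
There $\dot{z}=\rho(z)z$ with $\rho$ analytic and real-valued, so
$\dot{\kappa}/\kappa$ tends to the \emph{real} number $p\rho(0)$. It follows that
\begin{equation}
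|\dot{\kappa}+i\nu\kappa|\ge\tfrac12|\nu|\,|\kappa|>0
\quad\text{for all large }|t|.
\label{eqn:est}
\end{equation}
On the other hand, since $X_0H=0$,
\begin{equation}
\dot{\kappa}+i\nu\kappa=(H^{-m}\psi)(x^\h(t)).
\label{eqn:kappa}
\end{equation}

If $\psi=0$ or $m<0$, the right side of \eqref{eqn:kappa} vanishes, contrary to
\eqref{eqn:est}. This proves (i) and shows that $m\ge0$. If $m>0$, then
\eqref{eqn:kappa} forces $\psi(x^\h(t))\equiv0$, and (ii) holds. Let $m=0$. Then
$\kappa$ has no pole on $\Rset$, since the left side of \eqref{eqn:kappa} would have
one too. Moreover $\kappa\to0$ as $t\to\pm\infty$, by \eqref{eqn:est},
\eqref{eqn:kappa} and $\psi(x_\pm)=0$. The integral in (ii) thus equals
$[\kappa(t)e^{i\nu t}]_{-\infty}^\infty=0$.
\end{proof}

% **********************************************************
\section{Proof of Theorem~\ref{thm:main}}
% **********************************************************

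\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
By \eqref{eqn:Mj} there is an $\ell\neq0$ with $\hat{M}_\ell\neq0$, and we use this
$\ell$ to define $\Lset$. Suppose that \eqref{eqn:rsys} is real-meromorphically
integrable near $\hat{\Gamma}$. Let $s=\sum_\alpha s_\alpha y^\alpha$, with
$s_\alpha\in\Kset^2$, be given by Lemma~\ref{lem:form}, and let $G=s\cdot V$.
The coefficients of $y^\alpha$ in this definition and in \eqref{eqn:inv} satisfy
\begin{equation}
G_\alpha=s_\alpha\cdot J\D H+\sum_js_{\alpha-e_j}\cdot\hat{g}_j,\qquad
i\nu_\alpha s_\alpha+\D_xG_\alpha=0.
\label{eqn:coef}
\end{equation}
Taking the dot product of the second relation with $J\D H$ and using the first, we
get
\begin{equation}
X_0G_\alpha+i\nu_\alpha G_\alpha=i\nu_\alpha\sum_js_{\alpha-e_j}\cdot\hat{g}_j.
\label{eqn:hom}
\end{equation}
Let $\mu$ be the least exponent with $s_\mu\neq0$.

First take $\alpha=\mu$. The sums over $j$ vanish by \eqref{eqn:order}.
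If $\nu_\mu\neq0$, then Lemma~\ref{lem:orbit}(i) applied to \eqref{eqn:hom} gives
$G_\mu=0$, and \eqref{eqn:coef} gives $s_\mu=0$, which is false. So $\nu_\mu=0$,
and $\langle G\rangle=0$ yields $s_\mu\cdot J\D H=G_\mu=0$. Hence
\[
s_\mu=\phi\,\D H\quad\text{with }0\neq\phi\in\Kset,\qquad X_0\phi=\curl s_\mu=0.
\]

Next take $\alpha=\mu+e_\ell$, so that $\nu_\alpha=\ell\omega$. For $j\neq\ell$ we
have $\alpha-e_j<\mu$ by \eqref{eqn:order}, and only the term $j=\ell$ remains in
\eqref{eqn:hom}. Since $X_0\phi=0$, the function $K=G_\alpha/(i\ell\omega\phi)\in\Kset$
satisfies
\[
X_0K+i\ell\omega K=\D H\cdot\hat{g}_\ell.
\]
The right side is analytic and vanishes at $x_\pm$. Lemma~\ref{lem:orbit}(ii) now
gives $\hat{M}_\ell=0$, a contradiction.
\end{proof}

\begin{rmk}\
\label{rmk:4a}
\begin{enumerate}
\item[(i)]
The argument shows that, if $\hat{M}_\ell\neq0$, the only solution of
\eqref{eqn:inv} with $\langle s\cdot V\rangle=0$ is $s=0$. Taking $s=\D_xF$, we see
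that every meromorphic first integral $F$ of \eqref{eqn:rsys} near $\hat{\Gamma}$ is
independent of $x$.
\item[(ii)]
We never used that the frequencies $j\omega$ are commensurate. The proof applies
unchanged when $\omega,2\omega,\ldots,N\omega$ are replaced by any positive numbers,
provided that one of the corresponding integrals $\hat{M}_\ell$, $\ell\neq0$, is
nonzero.
\item[(iii)]
The estimate \eqref{eqn:est} expresses that $e^{-i\nu t}$ is not meromorphic at a
saddle. In \cite{Y24,Y25} the same fact appears through the monodromy eigenvalues
$e^{\pm2\pi\ell\omega/\lambda_\pm}\neq1$.
\end{enumerate}
\end{rmk}

% **********************************************************
\section{Example}
% **********************************************************

One of the systems treated in \cite{Y24} shows why Lemma~\ref{lem:form} needs the
condition on the mean. Let
\[
\dot{x}_1=x_1-x_1^2,\qquad
\dot{x}_2=-x_2+2x_1x_2+\epsilon(\beta\cos\omega t-\delta x_2),
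\]
with $\beta>0$ and $\delta\ge0$. Here $H=x_1x_2(1-x_1)$, and the orbit
$x^\h(t)=(e^t/(1+e^t),0)$ runs from $(0,0)$ to $(1,0)$. The Melnikov function is
\[
M(\theta)=\frac{\beta}{4}\int_{-\infty}^\infty
 \sech^2\Bigl(\frac{t}{2}\Bigr)\cos(\omega t+\theta)\,\d t
 =\frac{\pi\beta\omega}{\sinh\pi\omega}\cos\theta,
\]
so Theorem~\ref{thm:main} applies. Nevertheless \eqref{eqn:inv} has the nonzero
solution
\[
s=\Bigl(\frac{1}{x_1-x_1^2},\,0\Bigr),\qquad\text{for which}\quad s\cdot V=1.
\]
Thus one closed invariant form is compatible with a nonconstant Melnikov function.
Two independent ones are not, because a combination of them has
$\langle s\cdot V\rangle=0$, as in the last step of the proof of
Lemma~\ref{lem:form}.

\end{document}
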